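\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\frakn}{\mathfrak n}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\bm}{\mathbf m}
\newcommand{\ES}{\mathsf{ES}}
\newcommand{\MMV}{\mathsf{MMV}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Dimensions of even and odd multiple mixed values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
A multiple mixed value is a multiple zeta series in which the parity of
every summation index is prescribed. Call it even or odd according to
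the parity of the smallest index. Xu and Zhao computed numerically the
dimensions spanned by these two families in low weights. We determine
both dimensions in every weight for the motivic values. In the even case
the answer is a Fibonacci number minus one, as their data predict. In
the odd case one must also subtract a sum of dimensions of graded pieces
of the motivic Lie algebra of $\Z[1/2]$, and the resulting sequence
satisfies no linear recurrence with constant coefficients. For the real
numbers we obtain upper bounds, and we show that every Euler sum of
weight $w$ is a $\Q$-linear combination of even mixed values and
$\log^w2$.

\section{Introduction}

Several variants of multiple zeta values are defined by putting parity
conditions on the summation indices. Hoffman's multiple $t$-values
\cite{Hof} and the multiple $T$-values of Kaneko and Tsumura \cite{KT}
are the best known. Both are special cases of the \emph{multiple mixed
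values} (MMV for short) of Xu and Zhao \cite{XZ}:
\begin{equation}\label{equ:MMV}
 M(k_1,\dots,k_d;p_1,\dots,p_d):=
 \sum_{\substack{0<n_1<\dots<n_d\\ n_i\equiv p_i \bmod 2}}
 \frac{2^d}{n_1^{k_1}\cdots n_d^{k_d}},\qquad k_d\ge2 .
\end{equation}
Here $d$ is the \emph{depth} and $w=k_1+\dots+k_d$ is the \emph{weight}.
We say that \eqref{equ:MMV} is \emph{even} or \emph{odd} if $p_1$ is.
Let $\MMV_w$, $\MMV^e_w$ and $\MMV^o_w$ be the $\Q$-spans of all, of the
even and of the odd MMVs of weight $w$. They lie in the span $\ES_w$ of
the \emph{Euler sums} of weight $w$,
$$\zeta(k_1,\dots,k_d;\eta_1,\dots,\eta_d):=\sum_{0<n_1<\dots<n_d}
\frac{\eta_1^{n_1}\cdots\eta_d^{n_d}}{n_1^{k_1}\cdots n_d^{k_d}},
\qquad \eta_i=\pm1,\quad (k_d,\eta_d)\ne(1,1).$$

Put $F_0=F_1=1$ and $F_w=F_{w-1}+F_{w-2}$. Deligne and Goncharov
\cite[5.25]{DG} proved that $\dim\ES_w\le F_w$, and Deligne \cite{Del}
showed that equality holds for motivic Euler sums. Other generating sets
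are given in \cite{Gla,Cha,Mac}. For the three subspaces, Xu and Zhao
\cite{XZ} found the following conjectural dimensions by numerical
computation.
$$\begin{array}{c|ccccccccccc}
 w&2&3&4&5&6&7&8&9&10&11&12\\ \hline
 F_w&2&3&5&8&13&21&34&55&89&144&233\\
 \MMV_w,\ \MMV^e_w&1&2&4&7&12&20&33&54&88&143&232\\
 \MMV^o_w&1&2&4&6&10&16&27&44&73&120&198
\end{array}$$
The middle row is $F_w-1$, the missing value being $\log^w2$. It predicts
in particular that the even MMVs already span all MMVs. The odd MMVs
include the multiple $t$-values, so their span contains all multiple zeta
values by a theorem of Murakami \cite{Mur}. As far as we know, no formula
for the last row has been proposed.

We shall prove that for all $w\ge2$ the motivic versions of $\MMV_w$ and
$\MMV^e_w$ coincide and have dimension $F_w-1$ (Theorem~\ref{thm:even}),
and that the motivic version of $\MMV^o_w$ has dimension
\begin{equation}\label{equ:ow}
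 o_w:=F_w-1-\sum_{m=3}^{w-2}\frac1m\sum_{n\mid m}\mu(m/n)\,\ell_n
\end{equation}
(Theorem~\ref{thm:odd}). Here $\mu$ is the M\"obius function and
$\ell_1,\ell_2,\dots=1,3,4,7,11,\dots$ are the Lucas numbers. Formula
\eqref{equ:ow} reproduces the last row of the table. For the real numbers
these dimensions are upper bounds. They are equalities under
Grothendieck's period conjecture, which we do not assume.

The proof uses Deligne's idea \cite{Del} of reducing the depth-graded
motivic Galois action modulo~2. His argument reads off the words that do
not contain the letter $e_1$. We use instead the words with the fewest
letters $e_{-1}$, in a lattice with divided powers of $e_0$. The part not
detected in this way factors through the coproduct of the enveloping
algebra of the motivic Lie algebra. The sum in \eqref{equ:ow} counts
primitive elements for this coproduct.

\section{The motivic setup}

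Write $x=e_0$, $a=e_1$ and $b=e_{-1}$ for the letters corresponding to
$dt/t$, $dt/(t-1)$ and $dt/(t+1)$. The algebra $T=\Q\langle x,a,b\rangle$
is graded by weight (the number of letters) and by depth (the number of
letters $a$ and $b$). Put
$$z=a+b,\qquad a_m=\frac{\ad(x)^{m-1}a}{(m-1)!},\qquad
b_m=\frac{\ad(x)^{m-1}b}{(m-1)!}\qquad(m\ge1).$$

For a word $v$ let $I^\frakm(v)$ be the motivic iterated integral along
the straight path from the tangent vector $1$ at $0$ to the tangent
vector $-1$ at $1$. Words are read starting from the end point $0$. These
integrals span the graded algebra $\calH$ of motivic Euler sums. The
period homomorphism $\calH\to\mathbb R$ sends $I^\frakm(b)$ to $\log2$,
and
\begin{equation}\label{equ:int}
 (-1)^dI^\frakm(e_{\epsilon_1}x^{k_1-1}\cdots e_{\epsilon_d}x^{k_d-1}),
 \qquad \epsilon_i=\eta_i\cdots\eta_d,
\end{equation}
to $\zeta(k_1,\dots,k_d;\eta_1,\dots,\eta_d)$.

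The motivic version of \eqref{equ:MMV} (cf.\ \cite{XZ2}) is the sum of
\eqref{equ:int} over all signs, with coefficients
$\prod_i\eta_i^{p_i}=\prod_i\epsilon_i^{p_i-p_{i-1}}$, where $p_0=0$.
Letting $p_2,\dots,p_d$ vary, one sees that the even and the odd motivic
MMVs of weight $w\ge2$ span, respectively, the spaces $\calM_w^+$ and
$\calM_w^-$ given by
$$\calM_w^\pm=\big\langle I^\frakm(avx)\pm I^\frakm(bvx):\
v\text{ a word of weight }w-2\big\rangle_\Q .$$
All motivic MMVs of weight $w$ span $\calM_w=\calM_w^++\calM_w^-$.

We now recall the facts we need from \cite[\S\S5--6]{DG}; see also
\cite{Del,Gla}, and \cite[\S2]{Br} for the same formalism at level one.
Let $\psi\mapsto\bar\psi$ be the automorphism of $T$ that exchanges $a$
and $b$. For a Lie polynomial $\psi$ define a derivation $D_\psi$ and the
Ihara action by
$$D_\psi x=0,\quad D_\psi a=[\psi,a],\quad D_\psi b=[\bar\psi,b],
\qquad \psi\circ f=D_\psi f+f\psi .$$

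\medskip
I. Let $G$ be the pro-unipotent radical of the motivic Galois group of
mixed Tate motives over $\Z[1/2]$. Its graded Lie algebra $\frakg$ is free
on generators $\sigma_1,\sigma_3,\sigma_5,\dots$. The group $G$ acts
linearly on the completion of $T$, and $\sigma_m$ acts by
$f\mapsto\psi_m\circ f$ for a Lie polynomial $\psi_m$ of weight $m$.

\medskip
II. There is a group-like series $\tau(t)=1+\sum_{j\ge1}t^j\tau_{2j}$,
with $\tau_{2j}\in T$ of weight $2j$, such that $\calH$ is the algebra of
functions of $(g,t)\in G\times\mathbb A^1$ spanned by the coefficients of
$g\cdot\tau(t)$. Here $I^\frakm(v)$ is the coefficient of $v$, and
$\zeta^\frakm(2j)$ is a nonzero rational multiple of $t^j$.

\medskip
III. One has $I^\frakm(x)=I^\frakm(a)=0$, and for $m\ge2$ the distribution
relation $I^\frakm(bx^{m-1})=(2^{1-m}-1)I^\frakm(ax^{m-1})$ holds. For odd
$m\ge1$ the coefficient of $bx^{m-1}$ in $\psi_m$ is nonzero.

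\medskip
Rescale the $\sigma_m$, and for even $m\ge2$ let $\psi_m$ be a suitable
nonzero multiple of $\tau_m$. By II and III we can arrange that
\begin{equation}\label{equ:psi}
 \psi_1=b,\qquad
 \psi_m=b_m+\frac{2^{m-1}}{1-2^{m-1}}\,a_m+(\text{depth}\ge2)
 \quad(m\ge2).
\end{equation}
Call $\bm=(m_1,\dots,m_r)$ an \emph{index} if $r\ge1$, all $m_i\ge1$, and
$m_2,\dots,m_r$ are odd. There are $F_w$ indices of weight
$m_1+\dots+m_r=w\ge1$. Set
$$f_\bm=\psi_{m_r}\circ(\cdots\circ(\psi_{m_2}\circ\psi_{m_1})\cdots).$$
Embed the dual space $\calH_w^*$ in $T$ by
$\phi\mapsto\sum_v\phi(I^\frakm(v))v$. Since $\psi\circ1=\psi$, facts I
and II say that $\calH_w^*$ is spanned by the $f_\bm$ of weight $w$.

Define linear maps $L_\pm:T\to T$ by
$$L_\pm(av)=v,\qquad L_\pm(bv)=\pm v,\qquad L_\pm(xv)=L_\pm(1)=0 .$$
Let $R$ be the projection that keeps the words ending in $x$ and kills
all other words, and put $P_\pm=RL_\pm$. Then
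\begin{equation}\label{equ:ann}
 \text{the annihilator of $\calM_w^\pm$ in $\calH_w^*$ is }
 \calH_w^*\cap\ker P_\pm .
\end{equation}

\section{Indices beginning with $1,1$}

Let $U=\Q\langle\sigma_1,\sigma_3,\dots\rangle$ be the enveloping algebra
of $\frakg$, with the coproduct $\Delta u=\sum u'\otimes u''$ for which the
$\sigma_m$ are primitive. It acts on $T$ in two ways: through the
operators $\psi_m\circ{}$, written $u\circ f$, and through the derivations
$D_{\psi_m}$, written $D_uf$. The polynomials $f_\bm$ with $m_1=m_2=1$ are
exactly the $(u\sigma_1^2)\circ1$, where $u$ is a word in the $\sigma_m$.

\begin{lem}\label{lem:cop}
For every $u\in U$,
$$P_\pm\big((u\sigma_1^2)\circ1\big)
=\sum L_\pm(D_{u'}z)\,R(u''\circ b).$$
\end{lem}

\begin{proof}
We have $\sigma_1^2\circ1=[a,b]+b^2=zb-ba$. The definitions give
$$\psi\circ(fa)=(\psi\circ f)a,\qquad
\psi\circ(fg)=(D_\psi f)g+f(\psi\circ g).$$
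By the first identity $u\circ(ba)\in Ta$, which is killed by $P_\pm$. By
the second, $u\circ(zb)=\sum(D_{u'}z)(u''\circ b)$. Finally
$P_\pm(fg)=L_\pm(f)R(g)$ whenever $f$ and $g$ have no constant term.
\end{proof}

Some terms of this sum vanish. First,
$D_{\sigma_1}z=[b,a]+[a,b]=0$, so $D_uz=0$ for $u\in U\sigma_1$. Next,
$L_-(z)=0$, whereas $L_+(z)=2$. Finally $R(\sigma_1^j\circ b)=0$, because
$\sigma_1^j\circ b$ does not involve $x$. We therefore introduce the
following sets:
\begin{itemize}
\item $A_-$, the nonempty words in the $\sigma_m$ that do not end in
 $\sigma_1$, and $A_+=A_-\cup\{1\}$;
\item $B$, the words in the $\sigma_m$ other than $\sigma_1^j$, $j\ge0$;
\item $C$, the indices of weight at least $2$ that do not begin with $1,1$.
\end{itemize}
Let $\Delta_\pm u$ be obtained from $\Delta u$ by keeping only the tensors
of words that lie in $A_\pm\times B$. Then Lemma~\ref{lem:cop} reads
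\begin{equation}\label{equ:factor}
 P_\pm\big((u\sigma_1^2)\circ1\big)=\Theta_\pm(\Delta_\pm u),
 \qquad\text{where}\quad
 \Theta_\pm(u\otimes v):=L_\pm(D_uz)\,R(v\circ b).
\end{equation}

\section{Leading terms modulo $2$}

Write $|u|$ for the number of letters of a word $u$ in the $\sigma_m$.
For each choice of sign consider the family of polynomials
\begin{equation}\label{equ:family}
 P_\pm(f_\bm)\quad(\bm\in C),\qquad
 \Theta_\pm(u\otimes v)\quad(u\in A_\pm,\ v\in B).
\end{equation}
Give $P_\pm(f_{(m_1,\dots,m_r)})$ the \emph{order} $r-1$, and
$\Theta_\pm(u\otimes v)$ the order $|u|+|v|+1$. By \eqref{equ:psi}, a
member of order $\delta$ has no terms of depth less than $\delta$. We call
its component of depth $\delta$ its \emph{leading term}. It is computed by
replacing every $\psi_m$ by its part of depth one.

\begin{prop}\label{prop:indep}
For each sign, the leading terms of the family \eqref{equ:family} are
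linearly independent. Consequently, if a linear combination of the family
has no terms of depth less than $d$, then all members of order less than
$d$ have coefficient zero.
\end{prop}

Put $x^{[n]}=x^n/n!$. Let $\Lambda\subset T$ be the $\Z_{(2)}$-algebra
generated by $a$, $b$ and all $x^{[n]}$. It is free on the monomials
$x^{[n_0]}e_{\epsilon_1}x^{[n_1]}\cdots e_{\epsilon_d}x^{[n_d]}$ and it
contains all $a_m$ and $b_m$. It is stable under $L_\pm$ and $R$, and
under both actions of the depth one parts of the $\psi_m$.

Let $S\subset\Lambda/2\Lambda$ be spanned by the monomials without $b$.
The products $a_{m_1}\cdots a_{m_r}x^{[n]}$, with $r,n\ge0$ and all
$m_i\ge1$, form a basis of $S$. Indeed, they span by the identity
\begin{equation}\label{equ:comm}
 x^{[i]}a_m=\sum_{l=0}^i\binom{l+m-1}{l}a_{m+l}\,x^{[i-l]},
\end{equation}
and in each weight and depth there are as many of them as monomials.

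\begin{lem}\label{lem:S}
The elements $R\big(a_{m_r}\cdots a_{m_2}x^{[m_1-1]}\big)$, $\bm\in C$, are
linearly independent in $S$.
\end{lem}

\begin{proof}
Let $s$ be an $\F_2$-linear combination of the basis elements
$a_{m_r}\cdots a_{m_2}x^{[m_1-1]}$, $\bm\in C$, and suppose $R(s)=0$. As
$s$ has no constant term, it lies in $Sa$. Write
$s=\sum_iq_ix^{[i]}a$ with $q_i\in\F_2\langle a_1,a_2,\dots\rangle$. By
\eqref{equ:comm},
$$s=\sum_i\sum_{l=0}^iq_i\,a_{l+1}\,x^{[i-l]}.$$
For $i\ge1$, the part of this sum formed by basis elements ending in
$a_2x^{[i-1]}$ is $q_ia_2x^{[i-1]}$. But $a_2$ does not occur in $s$, so
$q_i=0$. Hence $s=q_0a_1$. Basis elements ending in $a_1x^{[0]}$ come from
indices beginning with $1,1$, and these are excluded from $C$. So $s=0$.
\end{proof}

Taking $m_1=1$ in the lemma, we see that the elements
\begin{equation}\label{equ:rho}
 \rho(u):=R(a_{n_h}\cdots a_{n_1}),\qquad
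 u=\sigma_{n_h}\cdots\sigma_{n_1}\in A_-,
\end{equation}
are linearly independent in $S$. Put $\rho(1)=1$. Every monomial in
\eqref{equ:rho} ends in $x$. Therefore
\begin{equation}\label{equ:rhoa}
 \text{the elements $\rho(u)a^j$, with $u\in A_+$ and $j\ge0$, are
 linearly independent.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:indep}]
Divide the members $\Theta_+(1\otimes v)=2R(v\circ b)$ by $2$. All leading
terms still lie in $\Lambda$, and it suffices to show that they are
independent modulo $2$. We work in $\Lambda/2\Lambda$ from now on. By
\eqref{equ:psi}, $\psi_m$ is replaced by $b_m$ and $\bar\psi_m$ by $a_m$.

The algebra $S$ is a Hopf algebra, in which the $a_m$ are primitive and
$\Delta x^{[n]}=\sum_ix^{[i]}\otimes x^{[n-i]}$. Its antipode
$s\mapsto s^*$ reverses products and fixes the $a_m$ and the $x^{[n]}$. The
adjoint action on $b$ is
$$s\cdot b=\sum s'\,b\,(s'')^*,\qquad\text{where }\Delta s=\sum s'\otimes s''.$$
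For example $b_m=x^{[m-1]}\cdot b$. The part of $s\cdot b$ beginning with
$b$ is $bs^*$. Writing $O(b^n)$ for a sum of monomials with at least $n$
letters $b$, we get
\begin{equation}\label{equ:L}
 L_\pm\big(s\cdot b+O(b^2)\big)=s^*+O(b).
\end{equation}
Each of the operators $D_{b_m}$ and $b_m\circ{}$ is the sum of two parts.
One is the derivation that kills $S$ and sends $b$ to $[a_m,b]$. The other
raises the number of letters $b$ by one. Thus both operators act as
\begin{equation}\label{equ:step}
 s\cdot b+O(b^2)\ \longmapsto\ (sa_m)\cdot b+O(b^2).
\end{equation}

We now compute the leading terms. For $\bm\in C$, repeated use of
\eqref{equ:step} turns $f_\bm$ into
$(x^{[m_1-1]}a_{m_2}\cdots a_{m_r})\cdot b+O(b^2)$. By \eqref{equ:L} the
leading term of $P_\pm(f_\bm)$ is
\begin{equation}\label{equ:lead1}
 R\big(a_{m_r}\cdots a_{m_2}x^{[m_1-1]}\big)+O(b).
\end{equation}

Next let $u=\sigma_{m_r}\cdots\sigma_{m_1}\in A_-$. We have
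$$D_{b_{m_1}}z=[b_{m_1},a]+[a_{m_1},b]=(ax^{[m_1-1]}+a_{m_1})\cdot b .$$
By \eqref{equ:step} and \eqref{equ:L}, the factor $L_\pm(D_uz)$ becomes
$$a_{m_r}\cdots a_{m_2}\big(x^{[m_1-1]}a+a_{m_1}\big)+O(b)=\rho(u)+O(b),$$
because $x^{[m_1-1]}a$ is the only monomial of $a_{m_1}$ that does not end
in $x$. For $u=1\in A_+$ the factor is $\frac12L_+(z)=1=\rho(1)$.

Finally, write $v\in B$ uniquely as $v=v_0\sigma_1^j$ with
$v_0=\sigma_{n_h}\cdots\sigma_{n_1}\in A_-$. By \eqref{equ:step},
$v\circ b$ becomes $s\cdot b+O(b^2)$ with $s=a^ja_{n_1}\cdots a_{n_h}$. In
$$R(s\cdot b)=\sum s'\,b\,R\big((s'')^*\big)$$
the sum runs over the ways of dividing the $j+h$ primitive factors of $s$
into two subsequences. If $s''$ contains one of the first $j$ factors,
then $(s'')^*$ ends in $a$ and the term vanishes. Among the other terms,
only $s''=a_{n_1}\cdots a_{n_h}$ puts $h$ letters $a$ to the right of $b$;
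the rest put fewer. So the leading term of $\Theta_\pm(u\otimes v)$ is
\begin{equation}\label{equ:lead2}
 \rho(u)\,a^j\,b\,\rho(v_0)+E+O(b^2),
\end{equation}
where each monomial of $E$ has exactly one $b$, followed by fewer than
$|v_0|$ letters $a$.

Suppose that a linear combination of \eqref{equ:lead1} and
\eqref{equ:lead2} vanishes. Its part without $b$ involves only
\eqref{equ:lead1}, so those coefficients are zero by Lemma~\ref{lem:S}.
If some coefficient of \eqref{equ:lead2} is nonzero, let $h$ be the largest
value of $|v_0|$ for which this happens. Take the monomials with exactly
one $b$ and with $h$ letters $a$ after it. They give a nontrivial relation
among the tensors $\rho(u)a^j\otimes\rho(v_0)$ in $S\otimes S$, contrary
to \eqref{equ:rhoa}. This proves the first assertion. The second follows
by considering the smallest order that has a nonzero coefficient.
\end{proof}

\begin{rem}
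The divided powers are needed. With ordinary powers one has
$x^2a\equiv ax^2+\ad(x)^2a\pmod 2$, and Lemma~\ref{lem:S} fails for the
indices $(3,1)$ and $(1,3)$.
\end{rem}

\section{The even and odd cases}

Fix $w\ge2$. Let $V_w$ be the $\Q$-vector space whose basis is the set of
indices of weight $w$, so that $\dim V_w=F_w$. Let $y\mapsto f_y$ be the
linear surjection $V_w\to\calH_w^*$ extending $\bm\mapsto f_\bm$. We identify
an index with $m_1$ odd with the word $\sigma_{m_r}\cdots\sigma_{m_1}$.
Then each $y\in V_w$ is uniquely $c+u\sigma_1^2$, with $c$ in the span of
$C$ and $u\in U$ of weight $w-2$. By \eqref{equ:factor} and
Proposition~\ref{prop:indep},
\begin{equation}\label{equ:kernel}
 P_\pm(f_y)=0\quad\Longleftrightarrow\quad c=0\text{ and }\Delta_\pm u=0 .
\end{equation}
By \eqref{equ:ann}, $\dim\calM_w^\pm$ is the rank of $y\mapsto P_\pm(f_y)$.
It remains to compute the kernels of $\Delta_+$ and $\Delta_-$.

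\begin{thm}\label{thm:even}
For $w\ge2$ we have
$$\calM_w^+=\calM_w,\qquad \dim\calM_w=F_w-1,\qquad
\calH_w=\calM_w\oplus\Q\,I^\frakm(b)^w .$$
Every motivic Euler sum of weight $w$ and depth $d<w$ is a $\Q$-linear
combination of even motivic MMVs of weight $w$ and depth at most $d$.
\end{thm}

\begin{proof}
The part of $\Delta u$ with first factor $1$ is $1\otimes u$, and
$1\in A_+$. So $\Delta_+u=0$ forces $u\in\Q[\sigma_1]$, and the converse is
clear. By \eqref{equ:kernel}, $\dim\calM_w^+=F_w-1$, and the annihilator of
$\calM_w^+$ is spanned by $\sigma_1^w\circ1$.

This polynomial does not involve $x$. It therefore annihilates all of
$\calM_w$, which gives $\calM_w=\calM_w^+$. Setting $a=0$ shows that its
coefficient of $b^w$ is $1$. So it does not annihilate
$I^\frakm(b)^w=w!\,I^\frakm(b^w)$, and the direct sum decomposition follows.

For the last statement, suppose that $f_y$ annihilates the even MMVs of
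depth at most $d$. This means that $P_+(f_y)$ has no terms of depth less
than $d$. An index with $r$ entries contributes only members of
\eqref{equ:family} of order $r-1$. By Proposition~\ref{prop:indep}, the
part of $y$ formed by indices with at most $d$ entries satisfies the right
side of \eqref{equ:kernel}. That part is thus a multiple of $\sigma_1^w$,
and it is zero since $d<w$. Hence $f_y$ has no terms of depth at most $d$,
so it annihilates all Euler sums of depth at most $d$. The statement
follows by duality.
\end{proof}

Let $\frakn=\bigoplus_{m\ge2}\frakg_m$, so that
$\frakg=\frakn\oplus\Q\sigma_1$. By the Poincar\'e--Birkhoff--Witt theorem,
$$\prod_{m\ge1}(1-t^m)^{\dim\frakg_m}=1-\frac{t}{1-t^2}
=\frac{1-t-t^2}{1-t^2}.$$
Taking logarithms and using M\"obius inversion gives $\frakg_2=0$ and
\begin{equation}\label{equ:witt}
 \dim\frakg_m=\frac1m\sum_{n\mid m}\mu(m/n)\,\ell_n\qquad(m\ge3).
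\end{equation}
For $m=3,\dots,11$ these dimensions are $1,1,2,2,4,5,8,11,18$.

\begin{thm}\label{thm:odd}
For $w\ge2$ the dimension of $\calM_w^-$ is the number $o_w$ of
\eqref{equ:ow}. More precisely, $y\mapsto y\circ1$ maps
\begin{equation}\label{equ:K}
 \Q\,\sigma_1^w\ \oplus\ \bigoplus_{m=3}^{w-2}\frakg_m\,\sigma_1^{w-m}
\end{equation}
isomorphically onto the annihilator of $\calM_w^-$ in $\calH_w^*$.
\end{thm}

\begin{proof}
Let $N$ be the enveloping algebra of $\frakn$ and $N^+$ its augmentation
ideal. Then $U=\bigoplus_jN\sigma_1^j$. The words outside $A_-$ span
$\Q+U\sigma_1$, and the words outside $B$ span $\Q[\sigma_1]$. So
$\Delta_-u=0$ if and only if $\Delta u$ vanishes in
$$\frac{U}{\Q+U\sigma_1}\otimes\frac{U}{\Q[\sigma_1]}
\ \cong\ N^+\otimes\bigoplus_{j\ge0}N^+\sigma_1^j .$$
Write $u=p(\sigma_1)+\sum_jv_j\sigma_1^j$, with $p$ a polynomial and
$v_j\in N^+$. The image of $\Delta u$ in this quotient is
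$$\sum_j\big(\Delta v_j-v_j\otimes1-1\otimes v_j\big)(1\otimes\sigma_1^j).$$
It is zero exactly when every $v_j$ is primitive, that is, lies in
$\frakn$. By \eqref{equ:kernel}, the kernel of $y\mapsto P_-(f_y)$ is the
space \eqref{equ:K}. Together with \eqref{equ:witt} this gives the
dimension. Finally $y\mapsto f_y$ is injective, since
$\dim\calH_w=F_w=\dim V_w$ by Theorem~\ref{thm:even}.
\end{proof}

We now pass to the real numbers.

\begin{cor}\label{cor:real}
Let $w\ge2$.
\begin{enumerate}
\item[(a)] $\MMV_w=\MMV^e_w$ and $\ES_w=\MMV^e_w+\Q\log^w2$. Every Euler
 sum of weight $w$ and depth $d<w$ is a $\Q$-linear combination of even
 MMVs of weight $w$ and depth at most $d$.
\item[(b)] $\dim\MMV_w\le F_w-1$ and $\dim\MMV^o_w\le o_w$. Both are
 equalities if the period map is injective on $\calH_w$.
\item[(c)] Let $\alpha$ and $\beta$ be MMVs, and let $\gamma$ be an Euler
 sum or $1$. Then $\pi^2\gamma$ and $\alpha\beta\gamma$ are $\Q$-linear
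 combinations of odd MMVs.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (a) and (b) follow by applying the period map to the two theorems.

For (c), view elements of $\calH$ as functions $h(g,t)$, as in II. The map
$\varepsilon:h\mapsto h(\exp(s\sigma_1),0)$ is an algebra homomorphism
$\calH\to\Q[s]$, and its kernel $J$ contains every $\calM_w$. For
$\xi\in\frakn$ put
$$\partial_\xi h=\frac{d}{d\lambda}\Big|_{\lambda=0}
h\big(\exp(\lambda\xi)\exp(s\sigma_1),0\big).$$
This is a derivation relative to $\varepsilon$. So both $\varepsilon$ and
$\partial_\xi$ kill $J^2$, and they kill $\zeta^\frakm(2)\calH$ because $t$
is set to $0$. By Theorem~\ref{thm:odd}, the annihilator of $\calM_w^-$ is
spanned by coefficients of powers of $s$ in these maps. Hence the weight
$w$ part of $J^2+\zeta^\frakm(2)\calH$ lies in $\calM_w^-$. Now take periods.
\end{proof}

\begin{rem}
(a) The two families first differ in weight $5$. The functional given by
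$\sigma_3\sigma_1^2$ is nonzero on $\zeta^\frakm(3)I^\frakm(b)^2$. So the
motivic $\zeta(3)\log^22$ is a combination of even MMVs but not of odd
ones.

(b) Let $\varphi=(1+\sqrt5)/2$. By \eqref{equ:witt},
$F_w-o_w\sim\varphi^w/w$. Hence $o_w/F_w\to1$, but the series
$\sum o_wt^w$ is not rational. The first value beyond the table is
$o_{13}=324$.

(c) The proof needs the parities of $n_2,\dots,n_d$ to be free, in order to
separate monomials by their number of letters $b$. It does not apply to
the multiple $T$-values, whose dimensions \cite{KT} we do not determine.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Br}
F.~Brown, \emph{Mixed Tate motives over $\Z$}, Ann.\ of Math.\ (2)
\textbf{175} (2012), 949--976.

\bibitem{Cha}
S.~Charlton, \emph{On motivic multiple $t$ values, Saha's basis conjecture,
and generators of alternating MZV's}, Math.\ Ann.\ \textbf{392} (2025),
1995--2079.

\bibitem{Del}
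P.~Deligne, \emph{Le groupe fondamental unipotent motivique de
$\mathbb G_m-\mu_N$, pour $N=2,3,4,6$ ou $8$}, Publ.\ Math.\ Inst.\ Hautes
\'Etudes Sci.\ \textbf{112} (2010), 101--141.

\bibitem{DG}
P.~Deligne and A.~Goncharov, \emph{Groupes fondamentaux motiviques de Tate
mixte}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup.\ \textbf{38} (2005), 1--56.

\bibitem{Gla}
C.~Glanois, \emph{Motivic unipotent fundamental groupoid of
$\mathbb G_m\setminus\mu_N$ and Galois descents}, J.~Number Theory
\textbf{160} (2016), 334--384.

\bibitem{Hof}
M.~E.~Hoffman, \emph{An odd variant of multiple zeta values}, Commun.\
Number Theory Phys.\ \textbf{13} (2019), 529--567.

\bibitem{KT}
M.~Kaneko and H.~Tsumura, \emph{On multiple zeta values of level two},
Tsukuba J.~Math.\ \textbf{44} (2020), 213--234.

\bibitem{Mac}
W.~Machida, \emph{New Hoffman-type generators for alternating multiple zeta
values}, preprint, arXiv:2610.11521.

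\bibitem{Mur}
T.~Murakami, \emph{On Hoffman's $t$-values of maximal height and generators
of multiple zeta values}, Math.\ Ann.\ \textbf{382} (2022), 421--458.

\bibitem{XZ}
C.~Xu and J.~Zhao, \emph{Variants of multiple zeta values with even and odd
summation indices}, Math.~Z.\ \textbf{300} (2022), 3109--3142.

\bibitem{XZ2}
C.~Xu and J.~Zhao, \emph{Unramified motivic multiple mixed values via Galois
descent: classification and infinite families}, preprint, arXiv:2607.23455.

\end{thebibliography}
\end{document}
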